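# Homogeneous cooling state and sharp high-energy tails of granular gases with variable restitution coefficient

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time behavior of the homogeneous Boltzmann equation for hard spheres whose collisions become elastic at small impact velocity. This class contains viscoelastic and elasto-plastic spheres, and the initial datum is only assumed to have three moments. Although there is no scale invariance, all solutions follow a single cooling trajectory, up to a time shift and an error exponentially small in the number of collisions. We then compute the high-energy tail, with matching upper and lower exponents: a speed above $r$ has probability roughly $\exp(-\min_{s\le t}[r^2/2T(s)+r(t-s)])$, where $T$ is the temperature. For viscoelastic spheres this proves the tail predicted by Brilliantov and Pöschel and locates a sharp transition from a Gaussian to an overpopulated regime. As an application we obtain the exact cooling law for every restitution coefficient in the class.

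## 1. Introduction

### 1.1. General setting

In a collision between two grains, the normal component of the relative velocity is reversed and multiplied by a restitution coefficient $e\le 1$. The velocity distribution of a dilute, spatially homogeneous gas of grains solves
$$\partial_t f=Q_e(f,f),\qquad f(0)=f_0. \tag{1.1}$$
Mass and momentum are conserved, while the temperature $T(t)=\frac13\int f(t,v)|v|^2\,dv$ decreases.

For constant $e$ the equation is scale invariant and $T$ decays like $t^{-2}$ [13]. One expects all solutions to approach one self-similar solution, the *homogeneous cooling state*, whose tail is overpopulated [10]. Exponential tails were established in [7], and uniqueness and attraction were proved for $e$ close to $1$ in [16].

For real materials $e$ depends on the impact velocity $r$ and tends to $1$ as $r\to0$. Viscoelastic spheres have $1-e(r)\sim \alpha r^{1/5}$ [20], and elasto-plastic spheres are elastic below a yield velocity [14]. Scale invariance is then lost.

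The mathematical study of cooling in this setting is due to Alonso and Lods. When $1-e(r)\sim\alpha r^\gamma$, they proved that $T(t)$ is comparable to $t^{-2/(1+\gamma)}$ [4,5]. They also proved that $\int f\exp(c|v|/\sqrt T)\,dv$ stays bounded if it is initially finite [4], and that smooth solutions approach a Maxwellian at an algebraic rate [6].

Two questions remain. The first is what replaces the cooling state, whose construction breaks down for variable $e$, as pointed out in [4]. The second is the true form of the tail. For viscoelastic spheres, Brilliantov and Pöschel [9] predicted by a formal argument a tail $\exp(-ct^{1/6}|v|/\sqrt T)$. This is much smaller than the bound of [4] and much larger than the Maxwellian. The passage between the two regimes has been treated by a matching ansatz [8]. We answer both questions.

### 1.2. Main results and methodology

Throughout, $e$ satisfies Assumptions 2.1, and $f$ solves (1.1) with a datum satisfying (2.3). The number of collisions per particle up to time $t$ is of order
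$$\tau(t)=\int_0^t\sqrt{T(s)}\,ds .$$
We shall see that $T(t)\to0$ and $\tau(t)/\log t\to\infty$. Let $\mathcal G$ be the solution whose initial datum is the standard Maxwellian.

**Theorem 1.1 (Homogeneous cooling state).** *There is an absolute constant $\lambda>0$ with the following property. For every solution $f$ there is a unique $a\in\mathbb R$ such that*
$$\int_{\mathbb R^3}|f(t,v)-\mathcal G(t+a,v)|\Big(1+\frac{|v|^2}{T(t)}\Big)dv=O\big(e^{-\lambda\tau(t)}\big)\qquad(t\to\infty).$$

Any other solution could serve as $\mathcal G$. The error is smaller than every power of $t$, so all algebraic corrections to the Maxwellian and to the cooling law depend on $f_0$ only through $a$.

To describe the tail, define
$$S(t,r)=\min_{0\le s\le t}\Big[\frac{r^2}{2T(s)}+r(t-s)\Big].$$
The bracket is the cost of acquiring the speed $r$ at time $s$ and then avoiding collisions until time $t$.

**Theorem 1.2 (Sharp high-energy tails).** *For all $\varepsilon\in(0,1)$ and $R>0$ there is $C>0$ such that, for $t\ge C$, $0\le r\le R$ and $\omega\in\mathbb S^2$,*
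$$\frac1C\,e^{-(1+\varepsilon)S(t,r)}\le\int_{v\cdot\omega\ge r}f(t,v)\,dv\le\int_{|v|\ge r}f(t,v)\,dv\le C\,e^{-(1-\varepsilon)S(t,r)} .$$

Since $T\to0$, the range $r\le R$ extends far beyond the thermal speed. No exponential decay, regularity or lower bound is required of $f_0$.

The next result makes $S$ computable from $e$ alone. Let $Z$ be a standard Gaussian vector in $\mathbb R^3$, and set
$$\Psi(x)=\frac1x\int_0^x y^3\big(1-e(y)^2\big)dy,\qquad \mathcal D(\theta)=\frac16\,\mathbb E\,\Psi\big(\sqrt{2\theta}\,|Z|\big).$$
Thus $\mathcal D(\theta)$ is the cooling rate of a Maxwellian of temperature $\theta$.

**Theorem 1.3 (Exact cooling law).** *Let $\Theta'=-\mathcal D(\Theta)$ with $\Theta(0)=1$. Then $T(t)/\Theta(t)\to1$ as $t\to\infty$.*

No power law is assumed here, and the cooling may be driven entirely by the tail.

**Corollary 1.4.** *(i) If $1-e(r)\sim\alpha r^\gamma$ as $r\to0$, with $\alpha,\gamma>0$, then*
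$$T(t)\sim(\kappa t)^{-\frac2{1+\gamma}},\qquad \kappa=\frac{2^{2+\gamma}(1+\gamma)\,\Gamma(2+\gamma/2)}{3\sqrt\pi}\,\alpha .$$

*(ii) If moreover $\gamma<1$, then for all $x>0$ and $r>0$*
$$\lim_{t\to\infty}\frac{1}{t^2T(t)}\log\int_{|v|\ge x\,tT(t)}f=-\Phi(x),\qquad \lim_{t\to\infty}\frac1t\log\int_{|v|\ge r}f=-r,$$
*where*
$$\Phi(x)=\begin{cases}x^2/2, & x\le1+\gamma,\\[2pt] x-\dfrac{1-\gamma}{2}\,x\Big(\dfrac{1+\gamma}{x}\Big)^{\frac{1+\gamma}{1-\gamma}}, & x\ge1+\gamma.\end{cases}$$

*(iii) If $r_0=\inf\{r: e(r)<1\}$ is positive, then $T(t)\sim r_0^2/(4\log t)$.*

For viscoelastic spheres, the error in Theorem 1.1 is $\exp(-ct^{1/6})$. The Gaussian exponent is correct up to $\frac65\kappa^{-5/6}t^{1/6}$ thermal speeds, where $\Phi''$ jumps. Far beyond this point the exponent is $t|v|$, as predicted in [9], while [4] gives $ct^{5/6}|v|$. Cooling with an elastic threshold, as in (iii), was studied under a Maxwellian ansatz in [18].

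The proof has four parts.

1. We show that the solution, measured in thermal units, converges strongly to the Maxwellian (Sections 3 and 4). For smooth data and power laws this is known from [6]. We give a short proof for our class, using the rigidity theorem of Lu and Mouhot [15] and the iterated gain operator, as in [1].
2. Over a fixed number of collisions, the difference of two solutions nearly follows the linearized elastic flow. A cone argument of the kind used for inertial manifolds [11] then selects the time shift (Section 5).
3. For the upper bound on the tail we use a multiple of $S$ itself as an exponential weight. It is subadditive in the energy and grows in time no faster than the collision frequency. We truncate the exponential series as in [3] (Section 6.1).
4. For the lower bound we iterate the gain term, as in [19]. To reach the exact constant, we build a fast particle through many grazing collisions. These are almost elastic however fast the particle is (Section 6.2).

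The results do not cover $e(0)<1$. In particular, we do not settle the conjecture of [10] for strongly inelastic constant coefficients. Several constants come from compactness and are not explicit.

### 1.3. Notations

For a function or a signed measure $h$ we write $\|h\|_k=\int(1+|v|^k)\,|h|$, and $L^1_k$ is the corresponding space of functions. We set $M(w)=(2\pi)^{-3/2}e^{-|w|^2/2}$ and $\nu_f(v)=\int|v-v_*|f(v_*)\,dv_*$. The symbols $\mathbb E_n$ and $\mathbb E_\sigma$ denote uniform averages over $\mathbb S^2$. The constants $c,C$ may change from line to line.

## 2. Preliminaries

### 2.1. The kinetic model

With $u=v-v_*$ and impact direction $n\in\mathbb S^2$, the post-collisional velocities are
$$v'=v-\beta\,(u\cdot n)n,\qquad v_*'=v_*+\beta\,(u\cdot n)n,\qquad \beta=\tfrac12\big(1+e(|u\cdot n|)\big).$$

**Assumptions 2.1.**

1. *The function $e:[0,\infty)\to(0,1]$ is continuous, nonincreasing and not identically $1$, and $r\mapsto re(r)$ is strictly increasing.*
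2. *One has $e(0)=1$. There are $r_1,\gamma_0>0$ such that $e$ is $C^1$ on $(0,r_1)$, with $|e'(r)|\le Cr^{\gamma_0-1}$ there.*

In particular $1-e(r)\le Cr^{\gamma_0}$ for all $r\ge0$. Examples are given in Appendix A.

The symmetric collision operator is defined by $\int Q_e(f,g)\phi=\frac12\iint fg_*\,\mathcal A_e[\phi]$, where
$$\mathcal A_e[\phi]=2\,\mathbb E_n\big[|u\cdot n|(\phi'+\phi'_*-\phi-\phi_*)\big]=|u|\,\mathbb E_\sigma\big[\phi'+\phi_*'-\phi-\phi_*\big].$$
In the second expression $\sigma=\hat u-2(\hat u\cdot n)n$, with $\hat u=u/|u|$. Writing $U=(v+v_*)/2$, we have
$$v',\,v_*'=U\pm\tfrac12|u|\big((1-\beta)\hat u+\beta\sigma\big). \tag{2.1}$$
The gain part $Q_e^+$ is the contribution of $\phi'+\phi_*'$. Thus $Q_e(f,f)=Q_e^+(f,f)-\nu_f f$, and
$$\int Q^+_e(f,f)\phi=2\iint ff_*\,\mathbb E_n\big[|u\cdot n|\phi(v')\big]. \tag{2.2}$$
These definitions make sense for measures. Since collisions do not increase the energy, $\|Q_e(f,g)\|_k\le C_k\|f\|_{k+1}\|g\|_{k+1}$ uniformly in $e$.

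### 2.2. On the Cauchy problem

We assume
$$0\le f_0\in L^1_3,\qquad\int f_0=1,\qquad\int vf_0=0. \tag{2.3}$$

**Theorem 2.2** ([17, Theorem 1.2]). *There is a unique nonnegative solution $f\in C([0,\infty);L^1_2)\cap L^\infty_{\rm loc}([0,\infty);L^1_3)$ of (1.1). It conserves mass and momentum, and its temperature is positive and nonincreasing.*

Testing with $|v|^2$ gives
$$T'=-\frac16\iint ff_*\,\Psi(|u|). \tag{2.4}$$
By Jensen's inequality and the triangle inequality,
$$|v|\le\nu_f(v)\le|v|+\sqrt{3T},\qquad \nu_f(v)\ge\tfrac12\int f_*|v_*|\,dv_*. \tag{2.5}$$
We also use Duhamel's formula
$$f(t)=e^{-\int_s^t\nu_f}f(s)+\int_s^te^{-\int_{s'}^t\nu_f}\,Q_e^+(f,f)(s')\,ds'. \tag{2.6}$$

### 2.3. Self-similar variables

For $\theta>0$ let $f^{[\theta]}(w)=\theta^{3/2}f(\sqrt\theta\,w)$ and $e_\theta(r)=e(\sqrt\theta\,r)$. For fixed $t$ and $\theta$, the function
$$s\mapsto f(t+s/\sqrt\theta)^{[\theta]}$$
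solves (1.1) with coefficient $e_\theta$. As $\theta\to0$, the maps $x\mapsto xe_\theta(|x|)$ converge to the identity in $C^1_{\rm loc}(\mathbb R)$. Hence the collision rule converges in $C^1_{\rm loc}$ to the elastic one.

We need two facts about the elastic operator $Q_1$.

**Theorem 2.3** ([15], corollary on eternal solutions). *A measure solution of $\partial_sF=Q_1(F,F)$ defined for all $s\in\mathbb R$, with constant mass, momentum and finite positive temperature, is a stationary Maxwellian.*

In [15] the equation is understood in total variation. Weak solutions with bounded moments of all orders, the only ones we meet, satisfy it in that sense by the bound on $Q_1$ above.

**Theorem 2.4** ([12, Theorem 4.2], for functions independent of position). *For $k>2$, the operator $\mathcal Lh=2Q_1(h,M)$ generates a strongly continuous semigroup on $L^1_k$. There are $C_*,\lambda_*>0$ such that $\|e^{s\mathcal L}h\|_5\le C_*e^{-\lambda_*s}\|h\|_5$ whenever $h$ has zero mass, momentum and energy.*

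### 2.4. Povzner-type inequalities

The first two estimates below are variants of those in [4,7].

**Lemma 2.5.** *Let $E=|v|^2+|v_*|^2$ and $\zeta=1-|\hat U\cdot\sigma|$, where $\hat U$ is any unit vector if $U=0$. Then $\zeta$ is uniform on $[0,1]$ under $\mathbb E_\sigma$, and for every restitution coefficient and every $k\ge3$,*
$$\max(|v'|^2,|v_*'|^2)\le(1-\zeta/4)E, \tag{2.7}$$
$$\mathcal A_e[|\cdot|^k]\le-c_k\big(|v|^{k+1}+|v_*|^{k+1}\big)+C_k\big(|v|^k|v_*|+|v||v_*|^k\big), \tag{2.8}$$
$$\mathcal A_e[|\cdot|]\ge-4|v||v_*|. \tag{2.9}$$

*Proof.* The vector $z=(1-\beta)\hat u+\beta\sigma$ satisfies $|z|\le1$ and $|\hat U\cdot z|\le1-\beta\zeta\le1-\zeta/2$. Also $|U|^2+|u|^2/4=E/2$ and $|u||U|\le E/2$. So (2.7) follows from (2.1).

Since $|v'|^2+|v_*'|^2\le E$, we deduce
$$\mathbb E_\sigma\big[|v'|^k+|v'_*|^k\big]\le\kappa_kE^{k/2},\qquad\kappa_k=\int_0^1(1-\zeta/4)^{k/2-1}d\zeta<1 .$$
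Assume $|v|\ge|v_*|$. Then $E^{k/2}\le|v|^k+C|v|^{k-1}|v_*|$ and $|v|-|v_*|\le|u|\le2|v|$, which gives (2.8). Finally, $|v'|+|v_*'|\ge|v+v_*|\ge|v|-|v_*|$ gives (2.9). ∎

## 3. Continuity properties of the collision operator

We use an elementary case of the continuity of image measures in total variation (see [2]).

**Lemma 3.1.** *Let $\Omega$ be a connected real-analytic manifold with a smooth volume form. Let $X:\Omega\to\mathbb R^3$ be analytic, with an image of positive measure. If $X_j\to X$ in $C^1_{\rm loc}$ and $p_j\to p$ in $L^1(\Omega)$, then the image of $p_j$ under $X_j$ converges in total variation to the image of $p$ under $X$.*

*Proof.* By Sard's theorem $dX$ is onto at some point, hence almost everywhere by analyticity. Taking images does not increase total variation. We may therefore assume that $p_j=p$ is continuous and supported in a small neighborhood of a point where $dX$ is onto.

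Complete $X$ to a chart $(X,Y)$ near that point. For large $j$, the maps $(X_j,Y)$ are charts on a fixed neighborhood and converge in $C^1$. The change of variables formula gives $L^1$ convergence of the images of $p$ under these charts. Integrating in $Y$ concludes the proof. ∎

**Corollary 3.2.** *Let $\theta_j\to0$ and $e_j=e_{\theta_j}$.*

*(i) $\|(Q_{e_j}-Q_1)(\delta_v,M)\|_3\to0$ locally uniformly in $v$.*

*(ii) Suppose that $v_i^j\to v_i$ for $i=1,2,3$, and that continuous functions $0\le N_j\le1$ converge locally uniformly to $N$. Then, in total variation,*
$$Q^+_{e_j}\big(N_jQ^+_{e_j}(\delta_{v_1^j},\delta_{v_2^j}),\delta_{v_3^j}\big)\longrightarrow Q^+_1\big(NQ_1^+(\delta_{v_1},\delta_{v_2}),\delta_{v_3}\big).$$

*Proof.* (i) The loss terms coincide. For fixed $v$, the elastic maps $(v_*,n)\mapsto v'$ and $(v_*,n)\mapsto v_*'$ are onto $\mathbb R^3$. If $v_j\to v$, Lemma 3.1 shows that both $Q^+_{e_j}(\delta_{v_j},M)$ and $Q^+_1(\delta_{v_j},M)$ converge in total variation to $Q_1^+(\delta_v,M)$. Their fourth moments are bounded, so they converge in $\|\cdot\|_3$.

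(ii) If $v_1=v_2$, the masses tend to zero. Otherwise, each measure is a sum of four images of convergent densities on $\mathbb S^2\times\mathbb S^2$.

In the elastic limit, an outcome $v'$ of the first collision ranges over the sphere with diameter $[v_1,v_2]$. An outcome $z$ of the second ranges over the sphere $(z-v')\cdot(z-v_3)=0$. If $z$ lies inside the first sphere, the plane through $z$ orthogonal to $z-v_3$ meets that sphere. Hence each limiting map covers a ball, and Lemma 3.1 applies. ∎

## 4. Free cooling of granular gases: the Maxwellian core

**Proposition 4.1.** *For every $k$ there is $C_k$ such that $m_k(t):=\int f(t)|v|^k\le C_kT(t)^{k/2}$ for $t\ge1$.*

*Proof.* Let $k\ge3$. By (2.8) and (2.9),
$$m_k'\le-c\,m_{k+1}+Cm_1m_k,\qquad m_1'\ge-2m_1^2 .$$
Since $m_{k+1}\ge m_k^{1+1/k}$, the ratio $X=m_k/m_1^k$ satisfies $X'\le m_1X(C-cX^{1/k})$. Moreover $m_1(t)\ge(m_1(0)^{-1}+2t)^{-1}$. Hence $X$ is bounded on each half-line $[t_0,\infty)$ with $t_0>0$, independently of $m_k(0)$.

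As usual, this a priori bound is justified by approximating $f_0$ by data with all moments [17, Section 3]. Since $m_1^2\le3T$, the result follows for $k\ge3$. Hölder's inequality gives the smaller values of $k$. ∎

In particular $f\in C^1((0,\infty);L^1_k)$ for every $k$.

**Proposition 4.2.** *As $t\to\infty$, we have $T\to0$ and $(T^{-1/2})'\to0$. Consequently $t\sqrt{T(t)}\to\infty$ and*
$$\sup_{|s|\le L}\Big|\frac{T\big(t+s/\sqrt{T(t)}\big)}{T(t)}-1\Big|\to0\quad\text{for every }L. \tag{4.1}$$
*Moreover $\|f(t)^{[T(t)]}-M\|_k\to0$ for every $k$.*

*Proof.* *Step 1: cooling.* Suppose that $T$ has a positive limit. The moments of $f$ and the $L^1$ norm of $\partial_tf$ are bounded for $t\ge1$. A sequence of time translates therefore converges weakly to an eternal measure solution $F$ with constant temperature.

By (2.4), $\Psi(|u|)=0$ for $F\otimes F$-almost every pair. All collisions of $F$ are thus elastic, and $F$ is a Maxwellian by Theorem 2.3. But $\Psi(x)>0$ for large $x$, a contradiction. So $T\to0$.

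By (2.4) and Proposition 4.1, $|T'|\le CT^{(3+\gamma_0)/2}$. This gives $(T^{-1/2})'\to0$ and its two consequences.

*Step 2: weak convergence.* Let $t_j\to\infty$, $\theta_j=T(t_j)$ and $g_j(s)=f(t_j+s/\sqrt{\theta_j})^{[\theta_j]}$. By Step 1, on each bounded interval of $s$ these functions are eventually defined, have bounded moments, and have temperature tending to $1$. Every weak limit point is an eternal elastic solution. Hence $g_j(s)\rightharpoonup M$, locally uniformly in $s$.

*Step 3: strong convergence.* Fix $L$ and write $e_j=e_{\theta_j}$. Put $N_j(s',s)=\exp(-\int_{s'}^s\nu_{g_j})$, which converges locally uniformly to $e^{-(s-s')\nu_M}$. By (2.6),
$$g_j(s)\ge g_j^1(s):=\int_{-L}^sN_j(s',s)\,Q^+_{e_j}(g_j,g_j)(s')\,ds',$$
$$g_j(0)\ge g_j^2:=\int_{-L}^0N_j(s,0)\,Q^+_{e_j}(g_j^1,g_j)(s)\,ds .$$
For fixed $s'<s$, the integrand in $g_j^2$ is the integral against $g_j(s')\otimes g_j(s')\otimes g_j(s)$ of a measure-valued kernel. This kernel has polynomially bounded mass. By Corollary 3.2(ii), it converges in total variation along convergent triples of velocities.

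Step 2, Skorokhod's representation theorem and the moment bounds therefore give, in $L^1$,
$$g_j^2\to M_L:=\int_{-L}^0e^{s\nu_M}\,Q_1^+\big((1-e^{-(s+L)\nu_M})M,\,M\big)\,ds .$$
Since $Q_1^+(M,M)=\nu_MM$, the functions $M_L$ increase to $M$ as $L\to\infty$. Both $g_j(0)$ and $M$ have mass $1$, so
$$\limsup_j\|g_j(0)-M\|_{L^1}=2\limsup_j\|(M-g_j(0))_+\|_{L^1}\le2\|M-M_L\|_{L^1}.$$
Let $L\to\infty$ and interpolate with Proposition 4.1. ∎

Note that $t\sqrt{T(t)}\to\infty$ implies $\tau(t)/\log t\to\infty$.

## 5. The homogeneous cooling state

### 5.1. Differences of solutions

The operator $Q_{e_\theta}$ is not close to $Q_1$ at large velocities. We compensate by comparing the two in a weaker norm and using the gain of moments.

**Lemma 5.1.** *For all $L,\varepsilon>0$ there is $\delta\in(0,1)$ with the following property. Let $\theta\le\delta$. Let $g,\tilde g$ be solutions on $[0,L]$ with coefficient $e_\theta$, unit mass and all moments, which stay within $\delta$ of $M$ in $\|\cdot\|_7$. Then $h=g-\tilde g$ satisfies*
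$$\sup_{[0,L]}\|h\|_5\le C_L\|h(0)\|_5,\qquad\|h(L)-e^{L\mathcal L}h(0)\|_5\le\varepsilon\|h(0)\|_5 .$$

*Proof.* We have $\partial_sh=2Q_{e_\theta}(h,\bar g)$ with $\bar g=(g+\tilde g)/2$. Test this equation with $\varpi\operatorname{sgn}h$, where $\varpi=1+|v|^k$ and $k=5$ or $6$. By (2.8),
$$\frac d{ds}\|h\|_k\le\iint|h|\,\bar g_*\big(\mathcal A_{e_\theta}[\varpi]+2|u|\varpi_*\big)\le-c\|h\|_{k+1}+C\|h\|_k .$$
The case $k=5$ bounds $\sup\|h\|_5$ and $\int_0^L\|h\|_6$ by $C_L\|h(0)\|_5$. Apply the case $k=6$ from a time at which $\|h\|_6$ is at most its average. This gives $\|h(L)\|_6\le C_L\|h(0)\|_5$. The same bounds hold for $e^{s\mathcal L}h(0)$.

Next, $\|(Q_{e_\theta}-Q_1)(\delta_v,M)\|_3\le C(1+|v|^4)$. Together with Corollary 3.2(i), this gives
$$\|2Q_{e_\theta}(h,\bar g)-\mathcal Lh\|_3\le C\|h\|_4\|\bar g-M\|_4+2\|(Q_{e_\theta}-Q_1)(h,M)\|_3\le o(1)\|h\|_5$$
as $\delta\to0$. By Duhamel's formula in $L^1_3$,
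$$\|h(L)-e^{L\mathcal L}h(0)\|_3\le o(1)\|h(0)\|_5 .$$
We conclude with $\|\cdot\|_5\le C\|\cdot\|_3^{1/3}\|\cdot\|_6^{2/3}$. ∎

### 5.2. Proof of Theorem 1.1

Fix $\lambda\in(0,\lambda_*)$. Choose $L$ so that $\rho:=2C_*e^{-\lambda_*L}\le\frac12e^{-\lambda L}$, and set $\varepsilon=e^{-\lambda L}/10$. Starting from a large $t_0$, define
$$T_n=T(t_n),\qquad t_{n+1}=t_n+L/\sqrt{T_n}.$$
Write $T_{\mathcal G}$ for the temperature of $\mathcal G$. For a shift $a$, set
$$h_n=\big(f(t_n)-\mathcal G(t_n+a)\big)^{[T_n]},\qquad d_n=1-\frac{T_{\mathcal G}(t_n+a)}{T_n},\qquad h_n^\perp=h_n-d_n\chi,$$
where $\chi=\frac12(|w|^2-3)M$. Then $\mathcal L\chi=0$, and $h_n^\perp$ has zero mass, momentum and energy. Put $y_n=\|h_n^\perp\|_5$.

*Step 1: one step of the evolution.* We claim that if $\delta_1$ is small and then $t_0$ is large, the condition $|d_n|\le\delta_1$ implies
$$|d_{n+1}-d_n|\le\varepsilon(|d_n|+y_n),\qquad y_{n+1}\le\rho\,y_n+\varepsilon(|d_n|+y_n), \tag{5.1}$$
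$$y_n\le\delta_1/2 . \tag{5.2}$$

Indeed, $T_{\mathcal G}(t_n+a)\le2T_0$ is small, so $t_n+a$ is large. By Proposition 4.2, both solutions rescaled by $T_n$ stay close to $M$ during the $n$-th step. Lemma 5.1 shows that their difference at the end of the step is $d_n\chi+e^{L\mathcal L}h_n^\perp$, up to an arbitrarily small multiple of $|d_n|+y_n$.

To obtain $h_{n+1}$ we rescale by $T_{n+1}/T_n$, which is close to $1$. This changes $\chi$ slightly, at most doubles norms, and preserves the vanishing of mass, momentum and energy. Theorem 2.4 now gives (5.1).

Finally, $\chi$ is the derivative of the Maxwellian with respect to temperature. Proposition 4.2 thus gives $y_n\le Cd_n^2+o(1)$ as $t_0\to\infty$, which proves (5.2).

*Step 2: the cone.* Given $N$, choose $a=a_N$ such that $d_N=0$. We show by backward induction that, for $0\le n\le N$,
$$t_n+a_N\ge0,\qquad |d_n|\le y_n\le\delta_1/2 . \tag{5.3}$$
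For $n=N$ this follows from (5.2). Assume it at rank $n+1$. By (4.1), applied to both solutions, $t_n+a_N\ge0$ and $|d_n|\le\delta_1$. Thus (5.1) and (5.2) hold. If $|d_n|>y_n$, then
$$|d_{n+1}|\ge(1-2\varepsilon)|d_n|>(\rho+2\varepsilon)|d_n|\ge y_{n+1},$$
contrary to the induction hypothesis. This proves (5.3).

By (5.1) and (5.3), $y_{n+1}\le e^{-\lambda L}y_n$. Hence $\|h_n\|_5\le Ce^{-\lambda Ln}$ for $n\le N$, with $C$ independent of $N$.

*Step 3: the shift.* The numbers $a_N$ are bounded, because $t_0+a_N\ge0$ and $T_{\mathcal G}(t_0+a_N)\ge T_0/2$. For a limit point $a$, the bound on $h_n$ holds for all $n$. Lemma 5.1 extends it to $t\in[t_n,t_{n+1}]$, where $\tau(t)\le\tau(t_0)+(n+1)L$. This is the required estimate.

Suppose that two shifts $a<a'$ satisfy it. Then
$$T_{\mathcal G}(t+a)-T_{\mathcal G}(t+a')\le CT(t)e^{-\lambda\tau(t)}\le CT(t)\,t^{-2}.$$
Summing over the times $t+k(a'-a)$, $k\ge0$, gives $T_{\mathcal G}(t+a)=o(T(t))$. This contradicts $T_{\mathcal G}(t+a)\sim T(t)$. ∎

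## 6. High-energy tails

### 6.1. Upper bound

For $t\ge t_1$ define
$$\Sigma(t,r)=\min\Big\{r(t-t_1),\ \min_{t_1\le s\le t}\Big[\frac{r^2}{2T(s)}+r(t-s)\Big]\Big\}.$$
This function is nondecreasing in $r$ and Lipschitz in $t$. Since $T$ is nonincreasing, it satisfies
$$\Sigma(t_1,r)=0,\qquad 0\le\partial_t\Sigma\le r,\qquad\Sigma(t,r)\le\frac{r^2}{2T(t)} .$$
Moreover $\Sigma(t,br)\le b\,\Sigma(t,r)$ for $0\le b\le1$. The map $x\mapsto\Sigma(t,\sqrt x)$ is concave and vanishes at $0$, so it is subadditive.

Write $\Sigma$ and $\Sigma_*$ for the values at $|v|$ and $|v_*|$. Using (2.7), we obtain
$$\Sigma(t,\sqrt E)\le\Sigma+\Sigma_*,\qquad\Sigma(t,|v'|)\le(1-\zeta/8)(\Sigma+\Sigma_*). \tag{6.1}$$

**Proposition 6.1.** *For each $\eta\in(0,1)$ there are $t_1$ and $Y_0$ such that*
$$\int f(t,v)\,e^{\eta\Sigma(t,|v|)}\,dv\le Y_0\qquad\text{for all }t\ge t_1 .$$

*Proof.* Let $P_n(x)=\sum_{k\le n}x^k/k!$. For $x,y\ge0$ we have $P_n'(x)\le P_n(x)$ and $P_n(x+y)\le P_n(x)P_n(y)$. Put
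$$\phi=P_n(\eta\Sigma),\qquad Y=\int f\phi,\qquad V=\int\nu_f f\phi .$$
By (2.5), $\partial_t\phi\le\eta\,\nu_f\phi$. Since $\int_0^1(1-\zeta/8)^kd\zeta\le\min(1,8/(k+1))$, inequality (6.1) gives, for every integer $m\ge1$,
$$\mathbb E_\sigma\,\phi(v')\le\frac8m\,\phi\phi_*+P_m\Big(\frac{\eta E}{2T}\Big).$$
Also $|u|\le\nu_f(v)+\nu_f(v_*)$. It follows that
$$Y'\le-\Big(1-\eta-\frac{16}{m}Y\Big)V+\iint ff_*|u|\,P_m\Big(\frac{\eta E}{2T}\Big). \tag{6.2}$$

Choose the constants in the following order:
$$B=\iint MM_*|u|\,e^{\eta E/2}\in(1,\infty),\qquad Y_0=\frac{16B}{1-\eta},\qquad m\ge\frac{32Y_0}{1-\eta}.$$
The point is that $B$ does not depend on $m$. By Proposition 4.2 and (2.5), we can choose $t_1$ so that, for $t\ge t_1$, the last term of (6.2) is at most $2B\sqrt T$ and $\nu_f\ge\frac12\sqrt T$.

Whenever $Y_0/2\le Y\le Y_0$, we then have
$$Y'\le-\frac{1-\eta}{8}\,Y_0\sqrt T+2B\sqrt T=0 .$$
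Since $Y(t_1)=1$, it follows that $Y\le Y_0$ at all later times. Let $n\to\infty$. ∎

### 6.2. Lower bound

For $\omega\in\mathbb S^2$, $r>0$ and $\ell\ge1$, set
$$A(\omega,r,\ell)=\{v:\ v\cdot\omega\ge r,\ |v|\le\ell r\},\qquad p(t;r,\ell)=\inf_\omega\int_{A(\omega,r,\ell)}f(t,v)\,dv .$$
The next lemma combines the energies of $N$ particles of speed $b$ with almost no loss.

**Lemma 6.2.** *There is $K$, depending only on $e$, with the following property. Let $N\ge K$ be an integer, let $1\le\ell\le2$, and let*
$$\tfrac12\le\rho\le1-K(N^{-1}+b^{\gamma_0}).$$
*If $3T(t)\le b^2$ and $p(t;b,\ell)\ge p_0$ for $t\in[t',t'']$, then*
$$p\big(t;\rho\sqrt N\,b,\ \ell/\rho\big)\ge(p_0N^{-6})^N\qquad\text{for }t\in[t'+1/b,\,t''].$$

*Proof.* Fix $\omega$, and let $v^\perp$ be the component of $v$ orthogonal to $\omega$. Put $\delta=6bN^{-3/2}$, so that $N\delta\le b$ if $K\ge36$. Put $q=1-C_1(N^{-1}+b^{\gamma_0})$, with $C_1$ fixed below. For $1\le k\le N$ define
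$$B_k=\big\{v:\ v\cdot\omega\ge b-k\delta,\quad|v^\perp|\le2b+k\delta,\quad kqb^2\le|v|^2\le k\ell^2b^2\big\}.$$
Then $A(\omega,b,\ell)\subset B_1$. On $B_N$ we have $v\cdot\omega\ge0$ and $(v\cdot\omega)^2\ge(Nq-9)b^2$. So, if $K\ge C_1+9$, then $q\ge\frac12$ and
$$B_N\subset A(\omega,\rho\sqrt Nb,\ell/\rho).$$

Let $v\in B_k$ with $k<N$. Write $v=|v|(\cos\varphi\,\omega+\sin\varphi\,\omega')$, where $\omega'\perp\omega$ is a unit vector and $0\le\varphi\le\pi/2$. The vector $n_0=\sin\varphi\,\omega-\cos\varphi\,\omega'$ is orthogonal to $v$. Consider collisions with
$$v_*\in A(n_0,b,\ell),\qquad|n-n_0|\le N^{-2},$$
and put $y=v_*\cdot n_0\in[b,2b]$. Since $|v|\le2\sqrt Nb$, we have $|u\cdot n+y|\le4bN^{-3/2}$. Therefore
$$b/2\le|u\cdot n|\le3b,\qquad\beta\ge1-Cb^{\gamma_0},\qquad|v'-(v+\beta yn_0)|\le\delta .$$
It follows that
$$v'\cdot\omega\ge v\cdot\omega-\delta,\qquad |v'^\perp|\le\big||v^\perp|-\beta y\cos\varphi\big|+\delta\le\max(|v^\perp|,2b)+\delta .$$
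For $C_1$ large enough, it also follows that
$$|v'|^2\ge|v|^2+\beta^2y^2-4\sqrt Nb\,\delta\ge|v|^2+qb^2 .$$
Finally $|v'|^2\le|v|^2+|v_*|^2\le(k+1)\ell^2b^2$. Thus $v'\in B_{k+1}$.

By (2.2), on $[t',t'']$,
$$\int_{B_{k+1}}Q_e^+(f,f)\ge c\,bN^{-4}p_0\int_{B_k}f .$$
On $B_{k+1}$ we have $\nu_f\le3\sqrt Nb$. Apply (2.6) over a time interval of length $1/(Nb)$. For $K$ large, this gives
$$\int_{B_{k+1}}f(t)\ge N^{-6}p_0\inf_{t-1/(Nb)\le s\le t}\int_{B_k}f(s).$$
Induction on $k$ completes the proof. ∎

**Proposition 6.3.** *For all $\varepsilon,R>0$ there are $W$ and $s_*$ such that, if $s\ge s_*$ and $W\sqrt{T(s)}\le r\le R$, then*
$$p(s;r,1+\varepsilon)\ge\exp\Big(-(1+\varepsilon)\frac{r^2}{2T(s)}\Big).$$

*Proof.* It suffices to prove this with $C\varepsilon$ in place of $\varepsilon$, for small $\varepsilon$. We take $W$ large and then $s_*$ large. Write $T=T(s)$ and $w_0=r/\sqrt T$. As long as $w_j>W$, define
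$$N_j=\lceil w_j\rceil,\qquad\rho_j=1-K\big(N_j^{-1}+(2\sqrt{w_jT})^{\gamma_0}\big),\qquad w_{j+1}=\frac{w_j}{\rho_j\sqrt{N_j}} .$$
Since $w_0T\le R\sqrt T$ is small, induction shows that $\rho_j\ge\frac12$ and
$$\tfrac12\sqrt{w_j}\le w_{j+1}\le2\sqrt{w_j}\le w_j/4 .$$
The construction stops at an index $J$ with $w_J\in[\frac12\sqrt W,W]$. By geometric summation we can ensure that
$$\sum_{j<J}(1-\rho_j)\le\varepsilon,\qquad\sum_{j<J}\frac{6N_j\log N_j}{w_j^2}\le\varepsilon,\qquad\sum_{j\le J}\frac1{w_j}\le1 . \tag{6.3}$$

For $w\ge\frac12\sqrt W$, the set $A(\omega,w,1+\varepsilon)$ contains the unit ball centered at $(w+1)\omega$. Its $M$-measure is therefore at least $2e^{-(1/2+\varepsilon)w^2}$. The range of $w_J$ is bounded, so Proposition 4.2 gives
$$p\big(t;w_J\sqrt T,1+\varepsilon\big)\ge e^{-(1/2+\varepsilon)w_J^2}\qquad\text{for }s-T^{-1/2}\le t\le s .$$

Apply Lemma 6.2 successively for $j=J-1,\dots,0$, with $N=N_j$, $\rho=\rho_j$ and $b=w_{j+1}\sqrt T$. The condition $3T(t)\le b^2$ holds by (4.1). The last sum in (6.3) shows that the successive time intervals all contain $s$.

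We obtain $p(s;w_j\sqrt T,\ell_j)\ge e^{-I_jw_j^2}$, where $\ell_J=1+\varepsilon$, $I_J=\frac12+\varepsilon$ and
$$\ell_j=\frac{\ell_{j+1}}{\rho_j},\qquad I_j=\frac{I_{j+1}}{\rho_j^2}+\frac{6N_j\log N_j}{w_j^2}.$$
By (6.3), $\ell_j\le1+C\varepsilon\le2$ for all $j$, and $I_0\le\frac12+C\varepsilon$. ∎

### 6.3. Proof of Theorem 1.2

The definitions give
$$\Sigma(t,r)\ge S(t,r)-\frac{r^2}{2T(t_1)} .$$
For $r\le R$, the upper bound follows from Proposition 6.1 with $\eta=1-\varepsilon$ and Markov's inequality.

For the lower bound, take $W\ge\sqrt3/\varepsilon$ and $s_*$ as in Proposition 6.3. If $r\le W\sqrt{T(t)}$, Proposition 4.2 bounds the probability below by a positive constant for large $t$.

Otherwise, start from a minimizer $s$ in the definition of $S(t,r)$. Increase it, if necessary, until $s\ge s_*$ and $r\ge W\sqrt{T(s)}$. Then $s\le t$ and
$$\frac{r^2}{2T(s)}+r(t-s)\le S(t,r)+\frac{R^2}{2T(s_*)}+\frac{W^2}2 .$$
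By (2.5), $\nu_f\le(1+2\varepsilon)r$ on $A(\omega,r,1+\varepsilon)$ at all times after $s$. The first term of (2.6) and Proposition 6.3 give
$$\int_{v\cdot\omega\ge r}f(t)\ge\exp\Big(-(1+2\varepsilon)\Big[\frac{r^2}{2T(s)}+r(t-s)\Big]\Big)\ge\frac1C\,e^{-(1+2\varepsilon)S(t,r)} .$$
Replacing $\varepsilon$ by $\varepsilon/2$ finishes the proof. ∎

## 7. Application: the exact cooling law

We prove Theorem 1.3. Since $e$ is nonincreasing, $0\le\Psi'(x)\le x^2$, and $\Psi(x)/x^3$ is nondecreasing. Set
$$F_t(x)=\iint_{|u|>x}f(t,v)f(t,v_*),\qquad G_\theta(x)=\mathbb P\big(\sqrt{2\theta}\,|Z|>x\big)\ge e^{-x^2/4\theta}.$$
Then
$$-T'=\frac16\int_0^\infty F_t\,d\Psi,\qquad\mathcal D(\theta)=\frac16\int_0^\infty G_\theta\,d\Psi .$$
The function $\xi(\theta)=\theta^{-3/2}\mathcal D(\theta)$ is positive and nondecreasing, and it tends to $0$ as $\theta\to0$.

Fix $\mu\in(1,1.1)$. Apply the Cauchy–Schwarz inequality to the ratio of the Gaussian densities with temperatures $\mu\theta$ and $\theta$. Since $\Psi(x)\le x^3$, we get
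$$\xi(\mu\theta)\le C\,\xi(\theta)^{1/2}. \tag{7.1}$$
Below, $t$ is large and $T=T(t)$. For each fixed $W$, Proposition 4.2 shows that
$$\mu^{-1}G_T(x)\le F_t(x)\le\mu\,G_T(x)\qquad\text{for }x\le W\sqrt T. \tag{7.2}$$

*Step 1: lower bound on the cooling rate.* Choose $R$ with $\Psi(R/2)>0$. Apply Theorem 1.2 in two opposite directions, with $r=x/2$, and use $S(t,r)\le r^2/2T$. This gives
$$F_t(x)\ge C^{-2}e^{-(1+\varepsilon)x^2/4T}\qquad\text{for }x\le R .$$
Take $1+\varepsilon<\mu$ and then $W$ large. Together with (7.2), we obtain $F_t\ge\mu^{-1}G_{T/\mu}$ on $[0,R]$.

The contribution of $x>R$ to $\mathcal D(T/\mu)$ is $O(e^{-\mu R^2/5T})$, whereas $\mathcal D(T/\mu)\ge c\,e^{-\mu R^2/16T}$. Hence
$$-T'\ge\mu^{-2}\,\mathcal D(T/\mu). \tag{7.3}$$

*Step 2: upper bound with a memory term.* Use Proposition 6.1 with $\eta\in(1/\mu,1)$. Choose $s_1\in(t_1,t)$ with $T(s_1)=\mu T$, and put $\Delta=\sqrt T\,(t-s_1)$. By (4.1), $\Delta\to\infty$. Separating $s\ge s_1$ from $s\le s_1$ gives
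$$\Sigma(t,r)\ge\min\Big\{\frac{r^2}{2\mu T},\ r(t-s_1)\Big\}.$$
Since $|u|^2\le2E$, inequality (6.1) and Proposition 6.1 yield
$$F_t\big(w\sqrt T\big)\le Y_0^2\exp\Big(-\eta\min\Big\{\frac{w^2}{4\mu},\ \frac{w\Delta}{\sqrt2}\Big\}\Big).$$
For $W\le w\le\Delta$, with $W$ large, this is at most $G_{\mu^2T}(w\sqrt T)$. For $w\ge\Delta$ it is at most $Y_0^2e^{-w\Delta/8}$. Using (7.2) and $\Psi'\le x^2$, we conclude that
$$-T'\le\mu\,\mathcal D(\mu^2T)+T^{3/2}e^{-\Delta}. \tag{7.4}$$

*Step 3: the memory term is negligible.* Define
$$a_k=\sup\{-T'(t)\,T(t)^{-3/2}:\ T(t)\le\mu^{-k}\},\qquad b_k=\xi(\mu^{2-k}).$$
Both sequences are positive and tend to $0$. By (7.1), $b_k\ge c\,b_{k-1}^2$.

If $T\le\mu^{-k}$, integrating $T'$ over $[s_1,t]$ gives $\Delta\ge c/a_{k-1}$. So (7.4) implies, for large $k$,
$$a_k\le2b_k+e^{-c/a_{k-1}}\le\max(4b_k,\,2a_{k-1}^4).$$
The positive ratios $q_k=\log a_k/\log b_k$ therefore satisfy $q_k\ge\min(\frac12,\frac32q_{k-1})$ for large $k$. Eventually $q_k\ge\frac12$, that is, $a_k\le\sqrt{b_k}$.

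For $\mu^{-k-1}<T\le\mu^{-k}$, we now have
$$e^{-\Delta}\le\exp\big(-c/\sqrt{b_{k-1}}\big)=o(b_{k+1}),\qquad b_{k+1}\le\xi(\mu^2T).$$
Thus (7.4) improves to
$$-T'\le\mu^2\,\mathcal D(\mu^2T). \tag{7.5}$$

*Step 4: integration.* Let $H(\theta)=\int_\theta^1d\theta'/\mathcal D(\theta')$, so that $H(\Theta(t))=t$. By (7.3) and (7.5),
$$H(T/\mu)\ge\mu^{-3}t-C,\qquad H(\mu^2T)\le\mu^4t+C .$$
Hence $\mu^{-2}\Theta(\mu^5t)\le T(t)\le\mu\,\Theta(\mu^{-4}t)$ for large $t$.

The function $\Theta^{-1/2}$ is positive and concave, since its derivative is $\xi(\Theta)/2$. So $\Theta(bt)\ge b^{-2}\Theta(t)$ for $b\ge1$. It follows that $\mu^{-12}\le T/\Theta\le\mu^9$ for large $t$. Let $\mu\downarrow1$. ∎

## Appendix A: Viscoelastic and elasto-plastic hard spheres

**Example A.1.** The viscoelastic law is given by $e+\alpha r^{1/5}e^{3/5}=1$. It satisfies Assumption 2.1(1) [4, Appendix A]. By the implicit function theorem, $e$ is analytic in $r^{1/5}$ near $0$. Hence Assumption 2.1(2) holds with $\gamma_0=1/5$, and $1-e(r)\sim\alpha r^{1/5}$.

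**Example A.2.** The model elasto-plastic law $e(r)=\min\{1,(r_0/r)^{1/4}\}$ satisfies Assumptions 2.1 with $r_1=r_0$ and any $\gamma_0$.

*Proof of Corollary 1.4.* (i) Let $Z_1$ be a standard real Gaussian. By dominated convergence, as $\theta\to0$,
$$\mathcal D(\theta)\sim\frac\alpha3\,\mathbb E\big|\sqrt{2\theta}\,Z_1\big|^{3+\gamma}=\frac{2\kappa}{1+\gamma}\,\theta^{(3+\gamma)/2}.$$
So $(\Theta^{-(1+\gamma)/2})'\to\kappa$, and Theorem 1.3 applies.

(ii) Put $q=2/(1+\gamma)>1$. By (i), for each $\varepsilon>0$ and all large $t$,
$$\Big|\frac1{T(s)}-\frac{(s/t)^q}{T(t)}\Big|\le\varepsilon\,\frac{(s/t)^q}{T(t)}+C_\varepsilon\qquad(0\le s\le t).$$
Substitute $s=yt$. Uniformly for $r=x\,tT(t)\le R$, we obtain
$$S(t,r)=(1+O(\varepsilon))\,t^2T(t)\min_{0\le y\le1}\Big[\frac{x^2}2y^q+x(1-y)\Big]+O_\varepsilon(1).$$
The minimizer is $y=1$ if $x\le1+\gamma$, and $y=((1+\gamma)/x)^{(1+\gamma)/(1-\gamma)}$ otherwise. The minimum is $\Phi(x)$. Since $tT\to0$, $t^2T\to\infty$ and $\Phi(x)/x\to1$ as $x\to\infty$, both limits follow from Theorem 1.2.

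(iii) The function $\Psi$ vanishes on $[0,r_0]$, is positive beyond $r_0$, and is at most $x^3$. Hence $\theta\log\mathcal D(\theta)\to-r_0^2/4$. Since $\mathcal D$ is increasing, $\theta\log H(\theta)\to r_0^2/4$ as well. Take $\theta=\Theta(t)$ and apply Theorem 1.3. ∎
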